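\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPP}{\textsc{Isometric Path Partition}\xspace}
\newcommand{\IPC}{\textsc{Isometric Path Cover}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\btw}{\mathsf{btw}}
\newcommand{\tk}{\operatorname{ticks}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
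#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Courcelle's Theorem for Metric-Based Problems:\\ Stretch and Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a metric-based graph problem, feasibility is defined through distances or shortest paths. Such problems escape Courcelle's theorem: \IPP is W[1]-hard parameterized by treewidth ($\tw$), and \textsc{Geodetic Set} is NP-hard already for constant treewidth.

We prove that Courcelle's theorem extends to them once an arbitrarily small stretch is allowed. Add to monadic second-order logic the predicates ``$F$ is a shortest path'' and ``$x$ and $y$ are at distance at most $r$'', where $r$ is part of the input. We interpret both predicates with error at most $1+\eps$, so that one can optimize over the solutions of any formula $\varphi$ in time $f(|\varphi|,\tw,\eps)\cdot n$. Quantifier alternation is unrestricted, and $f$ depends on neither the diameter nor the edge lengths. For example, a graph of bounded treewidth can be partitioned in linear time into paths of stretch at most $1+\eps$, using no more paths than the best partition into shortest paths.

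We also prove that the stretch cannot be removed on planar graphs. There, \IPP is W[1]-hard parameterized by pathwidth ($\pw$), and it has no algorithm running in time $f(\pw)\cdot n^{o(\pw)}$ unless the ETH fails. This answers a question of Chakraborty, Defrain, Foucaud, Mari and Tale, and matches their $n^{O(\tw)}$ upper bound.

\medskip\noindent\textbf{Keywords:} Courcelle's theorem, shortest paths, treewidth, parameterized approximation, \IPP, planar graphs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper extends Courcelle's theorem to problems defined by shortest paths and distances. The extension loses a factor $1+\eps$ in the metric, and we show that some loss is unavoidable even on planar graphs.

\paragraph{Metric-based optimization problems.}
Many graph problems constrain their solutions through the shortest-path metric $d$. \textsc{Distance-$r$ Dominating Set} asks for few vertices such that every vertex is within distance $r$ of one of them. \textsc{Distance-$r$ Independent Set} asks for many vertices that are pairwise at distance more than $r$. \textsc{Geodetic Set} asks for a smallest set $S$ such that every vertex lies on a shortest path between vertices of $S$. \IPC asks for the fewest isometric (that is, shortest) paths covering all vertices. Our running example is the disjoint version of the last problem.

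\defproblem{\IPP}{A graph $G$ and an integer $k$.}{Can $V(G)$ be covered by at most $k$ pairwise vertex-disjoint isometric paths?}

\paragraph{Limitations of treewidth.}
Courcelle's theorem and its optimization version~\cite{Cou90,ALS91} solve every problem definable in monadic second-order logic (MSO) in linear time on graphs of bounded treewidth. They apply to none of the problems above. The two distance-$r$ problems are W[1]-hard parameterized by treewidth~\cite{KLP19,KLP22}, and so are \IPP~\cite{CDF25} and \IPC~\cite{CDF26}. \textsc{Geodetic Set} and \textsc{Strong Metric Dimension} are NP-hard for constant pathwidth~\cite{Tal25,Tal26}.

Chakraborty, Defrain, Foucaud, Mari and Tale~\cite{CDF25} point out that, as a result, metric-based problems have had to be treated one at a time. For \IPP they give an $n^{O(\tw)}$-time algorithm, and they obtain fixed-parameter tractability by adding the diameter to the parameter. They ask whether planarity could be used instead. This leaves two questions. What remains of Courcelle's theorem when the diameter is unbounded? And does planarity restore exact tractability?

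\paragraph{Metric MSO.}
We allow positive integer edge lengths. By MSO we mean the logic with quantification over vertices, edges and sets of these, and with modular counting. \emph{Metric MSO} has two further kinds of atomic formulas:
\begin{itemize}
\item $\iso(F)$, meaning that $F$ is the edge set of an isometric path with at least one edge;
\item $\near_r(x,y)$, meaning that $d(x,y)\le r$.
\end{itemize}
The radii $r$ are positive rationals given in binary. They do not count towards the size of the formula.

Call a path \emph{$(1+\eps)$-isometric} if each of its subpaths has length at most $1+\eps$ times the distance between its ends. An \emph{$\eps$-interpretation} reads $\iso$ as a fixed family $\calP$ of paths, and each $\near_r$ as a fixed relation $D_r$, such that
\[
\begin{array}{rcccl}
P\text{ is isometric}&\Longrightarrow&P\in\calP&\Longrightarrow&P\text{ is $(1+\eps)$-isometric},\\[2pt]
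d(x,y)\le r&\Longrightarrow&(x,y)\in D_r&\Longrightarrow&d(x,y)\le(1+\eps)r.
\end{array}
\]
A \emph{solution} of a formula $\varphi(Z_1,\dots,Z_p)$ is a tuple of sets satisfying it. Given integer weights $\omega_i$ of any sign on vertices and edges, the weight of the tuple is $\sum_i\sum_{z\in Z_i}\omega_i(z)$. Throughout, $\eps\in(0,1]$ is rational and $f$ stands for a computable function.

\paragraph{Our results.}
Our main result is that some $\eps$-interpretation makes the whole logic tractable.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is an algorithm that, given an $n$-vertex graph $G$ with edge lengths, a metric MSO formula $\varphi$, weights, and $\eps$, does the following in time $f(|\varphi|,\tw(G),\eps)\cdot n$. It fixes an $\eps$-interpretation, depending only on $G$, $\eps$ and the radii. Under this interpretation, it outputs a minimum-weight solution of $\varphi$ or reports that there is none.
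\end{restatable}

For most problems the guarantee can be stated without mentioning the interpretation. Write $\varphi$ with the connectives $\neg,\wedge,\vee$. An occurrence of an atom is \emph{positive} if it lies under an even number of negations, and \emph{negative} otherwise. Let $\varphi^\eps$ be obtained by reading ``isometric'' as ``$(1+\eps)$-isometric'', and by replacing each radius $r$ with $(1+\eps)r$ in positive occurrences and with $r/(1+\eps)$ in negative ones.

\begin{corollary}\label{cor:bicriteria}
Suppose that $\iso$ occurs only positively in $\varphi$. If $\varphi$ has a solution, then in time $f(|\varphi|,\tw(G),\eps)\cdot n$ one can find a solution of $\varphi^\eps$ whose weight is at most the minimum weight of a solution of $\varphi$.
\end{corollary}

Thus only the metric constraints are relaxed, and nothing is lost in the objective. Here are some problems covered by the corollary. We write $\btw(x,y,z)$ for ``$y\in\{x,z\}$, or $y$ lies on an $x$--$z$ path satisfying $\iso$''.
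\begin{itemize}
\item \IPP. As in~\cite{COS26}, maximize $|F|$ subject to every component of $(V(G),F)$ being a single vertex or satisfying $\iso$. The number of paths is $n-|F|$.
\item \textsc{Geodetic Set}, defined by $\forall y\,\exists x,z\in S\ \btw(x,y,z)$.
\item \textsc{Strong Metric Dimension}, defined by $\forall x,y\,\exists s\in S\ \btw(s,x,y)\vee\btw(s,y,x)$.
\item \textsc{Hull Number}, where every superset of $S$ that is closed under $\btw$ must equal $V(G)$. Here $\btw$ lies under two negations.
\item The two distance-$r$ problems, and the problem of finding an isometric path that passes within distance $r$ of every vertex.
\end{itemize}
Any MSO side condition may be added. For unit lengths, integer radii and $\eps<1/\diam$, every $\eps$-interpretation is exact. So Theorem~\ref{thm:main} also contains the tractability of all these problems for treewidth plus diameter.

In \IPC, unboundedly many paths may pass through one vertex, and we have no formula for the problem. Our construction still applies.

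\begin{restatable}{theorem}{thmCover}\label{thm:cover}
In time $n^{f(\tw(G),\eps)}$ one can cover $V(G)$ by $(1+\eps)$-isometric paths, using no more paths than an optimal cover by isometric paths.
\end{restatable}

Here the exponent cannot be made constant unless $\mathrm{FPT}=\mathrm{W}[1]$, because \IPC is W[1]-hard for pathwidth on graphs of diameter~$7$~\cite{CDF26}.

The difficulty behind both theorems is that a finite automaton cannot add many small lengths, even approximately. We avoid the additions. We attach to every bag a bounded list of numbers, called \emph{heights}, such that the length of every shortest path is \emph{exactly} a sum of $O(\tw)$ terms, each being a difference of two heights or a distance inside a bag. Rounding the heights then causes only $O(\tw)$ rounding errors per path. The predicate $\iso$ raises a second difficulty, since it concerns all scales at once. We show that it suffices to examine a bounded number of scales at each bag.

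Our last result answers the question on planar graphs.

\begin{restatable}{theorem}{thmPlanar}\label{thm:planar}
On planar graphs with unit edge lengths, \IPP is \emph{W[1]}-hard parameterized by pathwidth. Unless the \emph{ETH} fails, it cannot be solved on these graphs in time $f(\pw)\cdot n^{o(\pw)}$.
\end{restatable}

Hence one cannot take $\eps=0$ in Theorem~\ref{thm:main} even for planar graphs, and the $n^{O(\tw)}$ bound of~\cite{CDF25} is optimal on them.

\paragraph{Related works.}
Chakraborty, Ordyniak and Siebertz~\cite{COS26} recently gave an exact meta-theorem for MSO with a shortest-path predicate, with \textsc{Geodetic Set} and \IPP among its applications. By the hardness results above, an exact theorem needs a further restriction besides treewidth. Theorem~\ref{thm:main} needs none.

Lampis~\cite{Lam14} introduced a rounding technique for dynamic programs on tree-decompositions. Katsikarelis, Lampis and Paschos~\cite{KLP19,KLP22} used it to approximate the radius in the two distance-$r$ problems, with a far better dependence on $\tw$ and $\eps$ than ours. That technique leaves polylogarithmically many values for each stored number. This is too many for a logic, because every quantifier alternation exponentiates the number of states. Dreier, Ganian and Hamm~\cite{DGH25} obtained an approximate version of Courcelle's theorem for comparisons between weights of sets. Their logic restricts quantifier alternation, and they show that such restrictions are needed. Our result shows that distances behave better than general weights. Covers by quasi-shortest paths are studied in~\cite{CFH26}.

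Several earlier ideas enter our proofs. Nguyen, Scott and Seymour~\cite{NSS25} induct on pathwidth by removing a geodesic that crosses all bags. Our heights adapt this idea to trees, where the removed geodesic depends on the branch. We follow it by pointers between bags, in a way reminiscent of the guidance systems of Boja\'nczyk and Pilipczuk~\cite{BP16}. The single-scale forest covers of Chang et al.~\cite{CCL23} are close in spirit to our treatment of $\near_r$. In our reduction, pendant vertices and the counting of leaves come from~\cite{CDF25}. Storing a value as an offset along a cycle appears in the planar hardness proof of Feldmann and Marx~\cite{FM20} for \textsc{$k$-Center}, and Bonnet and Purohit~\cite{BP21} force equalities by a cyclic chain of inequalities.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:meta} proves Theorems~\ref{thm:main} and~\ref{thm:cover} and Corollary~\ref{cor:bicriteria}, and explains why comparisons between distances must be left out of the logic. Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}. Open questions are in Section~\ref{sec:conclusion}.

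\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $[m]=\{1,\dots,m\}$. The length of a path $P$ is denoted by $|P|$, and its subpath between $x$ and $y$ by $P[x,y]$. Arithmetic operations on lengths and weights have unit cost, including rounding down to an integer or to a power of two. All numbers that arise have polynomially many bits.

We use the standard notions of tree-decomposition, treewidth and pathwidth~\cite{CFK15}. Vertices of the decomposition tree $T$ are called \emph{nodes}, and $X_t$ is the bag of node $t$. Two facts will be needed.
\begin{itemize}
\item[(T1)] If $t$ lies on the path of $T$ between $t'$ and $t''$, then every path of $G$ from $X_{t'}$ to $X_{t''}$ meets $X_t$.
\item[(T2)] Turning every bag into a clique gives a chordal graph, each clique of which lies in a bag.
\end{itemize}

\begin{proposition}[\cite{Kor21,CFK15,CZ00}]\label{prop:td}
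Given a connected graph $G$, one can compute in time $2^{O(\tw)}\cdot n$ a rooted tree-decomposition of width $w\le 2\tw+1$ with $O((w+1)n)$ nodes, together with the distance between any two vertices sharing a bag, such that:
\begin{itemize}
\item every node has at most two children, and no bag is empty;
\item of any two adjacent bags, one contains the other;
\item every vertex lies in the bags of at least two nodes.
\end{itemize}
\end{proposition}

To get these properties, take a nice tree-decomposition, discard its empty bags, and replace every node by two adjacent copies.

We use Courcelle's theorem in its automaton form. The treewidth of a relational structure is that of its Gaifman graph.

\begin{proposition}[\cite{Cou90,ALS91,FFG02}]\label{prop:courcelle}
Let $\mathbb A$ be a structure with $N$ elements and treewidth at most $w$, and let $\psi(Z_1,\dots,Z_p)$ be an MSO formula. In time $f(|\psi|,w)\cdot N$ one can compute a labeled binary tree, an injection of the elements of $\mathbb A$ into its nodes, and a deterministic bottom-up automaton with at most $f(|\psi|,w)$ states that accepts exactly the solutions of $\psi$. At each node the automaton reads the label and, if an element is placed there, its membership in $Z_1,\dots,Z_p$. In particular, a minimum-weight solution can be found within the same time.
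\end{proposition}

Fix a tree-decomposition of $G$. A path $P$ is \emph{locally isometric} if each of its edges is an isometric path, and $d(x,y)+d(y,z)=d(x,z)$ whenever $x,y,z$ lie in a common bag and appear on $P$ in this order. Isometric paths are locally isometric. The next lemma is a partial converse.

\begin{lemma}[Triangle lemma]\label{lem:triangle}
If $P$ is locally isometric and $x,z\in V(P)$ share a bag, then $|P[x,z]|=d(x,z)$.
\end{lemma}

\begin{proof}
We induct on the number of edges of $P[x,z]$. The claim is clear for at most one edge. Otherwise, $P[x,z]$ and the edge $xz$ form a cycle in the chordal graph of (T2). Among the cycles through $xz$ that use only vertices of $P[x,z]$, one with fewest edges is chordless, hence is a triangle $xyz$. This triangle lies in a bag. By induction, $|P[x,z]|=d(x,y)+d(y,z)=d(x,z)$.
\end{proof}

\section{A Meta-Theorem for Metric MSO}\label{sec:meta}

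We construct an $\eps$-interpretation, and then show that it is definable in plain MSO once the nodes of the decomposition carry labels from a bounded set.

We may assume that $G$ is connected; otherwise the construction is carried out in each component. Fix a decomposition $T$ of width $w$ as in Proposition~\ref{prop:td}, and set
\[
\kappa=w+1,\qquad c=4\kappa,\qquad K=\lceil 4c/\eps\rceil,\qquad \Lambda=6K^2 .
\]
List every bag as $X_t=\{t[1],\dots,t[\kappa]\}$, repeating vertices if necessary. The elements of $[\kappa]$ are called \emph{slots}.

\subsection{Tracks}

A \emph{track} from $x_0$ to $x_m$ consists of a path $t_0,\dots,t_m$ of $T$ with $m\ge1$, and vertices $x_i\in X_{t_i}$. Passing from index $i-1$ to index $i$ is a \emph{step} of length $d(x_{i-1},x_i)$. The length of a track is the sum of the lengths of its steps, so it is at least $d(x_0,x_m)$. The track is \emph{geodesic} if equality holds. By the triangle inequality, every subtrack of a geodesic track is geodesic.

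A track is a \emph{shadow} of a $u$--$v$ path $P$ if $x_0=u$, $x_m=v$, and $x_0,\dots,x_m$ appear on $P$ in this order, with repetitions allowed.

\begin{lemma}[Shadow lemma]\label{lem:shadow}
Let $t_0,\dots,t_m$ be a path of $T$ with $m\ge1$, and let $u\in X_{t_0}$ and $v\in X_{t_m}$. Every $u$--$v$ path $P$ has a shadow on these nodes. If $P$ is locally isometric, all its shadows have length $|P|$. In particular, these nodes carry a geodesic track from $u$ to $v$.
\end{lemma}

\begin{proof}
Put $x_0=u$ and $x_m=v$. For $0<i<m$, the path $P[x_{i-1},v]$ meets $X_{t_i}$ by (T1); let $x_i$ be a common vertex. This gives a shadow. In any shadow, consecutive vertices share a bag because adjacent bags are nested. So the second claim follows from Lemma~\ref{lem:triangle}. For the last claim, take $P$ isometric.
\end{proof}

\subsection{Heights and Rulers}

A \emph{mark} is a nonempty sequence of distinct slots. The number of marks depends only on $w$. We write a mark as $\tau=\sigma s$, where $s$ is its last slot and $\sigma$ may be empty, and we put $t[\tau]=t[s]$.

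We define a \emph{height} $h_t(\tau)$ for every node $t$ and mark $\tau$, from the root downwards. At the root, all heights are $0$. Let $t$ have parent $t'$. Along with the heights at $t$, we define a map $\sigma\mapsto\sigma^\uparrow$ on sequences of distinct slots. This map depends on $t$ and preserves the number of slots. The empty sequence is mapped to itself. For a mark $\sigma s$ such that $\sigma^\uparrow$ is already defined, put
\begin{equation}\label{eq:height}
h_t(\sigma s)=\min_{s'\in[\kappa],\ s'\notin\sigma^\uparrow}\Bigl(d(t[s],t'[s'])+h_{t'}(\sigma^\uparrow s')\Bigr),
\end{equation}
and put $(\sigma s)^\uparrow=\sigma^\uparrow s'$ for a slot $s'$ attaining the minimum. The minimum is over a nonempty set, since $\sigma^\uparrow$ has fewer than $\kappa$ slots. All heights are computed in time $f(w)\cdot n$.

Informally, the first slot of a mark follows a shortest track to the root. The second follows a shortest track among those avoiding the first, and so on.

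To \emph{mark} a track is to choose, for each $i$, a mark $\tau_i$ with $t_i[\tau_i]=x_i$. Consider a step, taken in either direction, between a node $t$ marked $\tau$ and its parent $t'$ marked $\tau'$. The step is \emph{tight} if
\[
h_t(\tau)-h_{t'}(\tau')=d(t[\tau],t'[\tau']),
\]
and \emph{loose} otherwise. A \emph{ruler} is a marked track with fewer than $2\kappa$ loose steps. Subtracks and reversals of rulers are rulers. The following lemma is the core of the construction.

\begin{lemma}[Height lemma]\label{lem:height}
Every geodesic track can be marked so that it becomes a ruler.
\end{lemma}

\begin{proof}
Suppose first that the track goes upwards, so that $t_{l+1}$ is the parent of $t_l$ for all $l$. We mark it with at most $\kappa-1$ loose steps. Choose slots $s_l$ with $t_l[s_l]=x_l$.

We proceed in rounds. A round starts with an index $i$ and sequences $\sigma_i,\dots,\sigma_m$ such that
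\begin{equation}\label{eq:invariant}
\sigma_{l+1}=\sigma_l^\uparrow\quad(i\le l<m)\qquad\text{and}\qquad s_l\notin\sigma_l\quad(i\le l\le m).
\end{equation}
In the first round, $i=0$ and all the sequences are empty.

Starting from the mark $\sigma_is_i$ at $t_i$, apply the maps $\uparrow$ repeatedly. This gives marks $\sigma_le_l$ at $t_l$ for $i\le l\le m$, where $e_i=s_i$. Let $j\ge i$ be the largest index with $e_j=s_j$. We give $t_l$ the mark $\sigma_ls_l$ for $i\le l\le j$, and claim that all steps between $i$ and $j$ are tight.

By~\eqref{eq:height} and~\eqref{eq:invariant}, for $i\le l<j$ we have
\begin{equation}\label{eq:step}
h_{t_l}(\sigma_ls_l)-h_{t_{l+1}}(\sigma_{l+1}s_{l+1})\le d(x_l,x_{l+1}).
\end{equation}
The left-hand sides sum to $\Delta=h_{t_i}(\sigma_is_i)-h_{t_j}(\sigma_js_j)$. The right-hand sides sum to $d(x_i,x_j)$, because the track is geodesic. On the other hand, the slots $e_l$ attain the minimum in~\eqref{eq:height}, and $e_i=s_i$, $e_j=s_j$. So the distances between consecutive vertices of $t_i[e_i],\dots,t_j[e_j]$ sum to exactly $\Delta$, and $d(x_i,x_j)\le\Delta$. Hence all the inequalities~\eqref{eq:step} are equalities, as claimed.

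If $j=m$, we stop. Otherwise we start a new round at index $j+1$ with the sequences $\sigma_le_l$. They satisfy~\eqref{eq:invariant}, since $e_l\ne s_l$ for all $l>j$. The sequences gain one slot per round, and by~\eqref{eq:invariant} they have at most $\kappa-1$ slots. So there are at most $\kappa$ rounds. Only the steps between consecutive rounds can be loose.

A downward track is handled by reversing it. Any other track splits at its highest node into an upward and a downward part. Mark both parts, and at the highest node keep the mark from the first. This may make one more step loose, for a total of at most $2(\kappa-1)+1$.
\end{proof}

We now round. Fix a real $\delta>0$, and consider a step between $t$ marked $\tau$ and its parent $t'$ marked $\tau'$. Its number of \emph{$\delta$-ticks} is
\[
\bigl\lfloor h_t(\tau)/\delta\bigr\rfloor-\bigl\lfloor h_{t'}(\tau')/\delta\bigr\rfloor\ \text{ if it is tight,}
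\qquad
\bigl\lfloor d(t[\tau],t'[\tau'])/\delta\bigr\rfloor\ \text{ if it is loose.}
\]
This is a nonnegative integer. For a ruler $\rho$, let $\tk_\delta(\rho)$ be the total number of $\delta$-ticks of its steps, and let $|\rho|$ be its length.

\begin{lemma}[Tick lemma]\label{lem:tick}
For every ruler $\rho$ and every $\delta>0$, the numbers $\tk_\delta(\rho)$ and $|\rho|/\delta$ differ by at most $c$.
\end{lemma}

\begin{proof}
Cut $\rho$ at its loose steps and at its highest node. We obtain at most $2\kappa-1$ loose steps, and at most $2\kappa+1$ runs of tight steps, each going only upwards or only downwards. Along a run, both the lengths and the ticks telescope. If $h$ and $h'$ are the heights at its lower and upper ends, its length is $h-h'$ and it has $\lfloor h/\delta\rfloor-\lfloor h'/\delta\rfloor$ ticks. So each run contributes an error less than $1$, and so does each loose step. The total is at most $4\kappa=c$.
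\end{proof}

\subsection{Interpreting Distance Bounds}

For a radius $r$, let $D_r$ consist of the pairs $(u,v)$ joined by a ruler $\rho$ with $\tk_{r/K}(\rho)\le K+c$.

\begin{lemma}\label{lem:near}
If $d(u,v)\le r$, then $(u,v)\in D_r$. If $(u,v)\in D_r$, then $d(u,v)\le(1+\eps)r$.
\end{lemma}

\begin{proof}
There are distinct nodes whose bags contain $u$ and $v$, respectively. By Lemmas~\ref{lem:shadow} and~\ref{lem:height}, some ruler from $u$ to $v$ has length $d(u,v)$. If $d(u,v)\le r$, it has at most $K+c$ ticks by Lemma~\ref{lem:tick}. Conversely, a ruler with at most $K+c$ ticks has length at most $(K+2c)r/K\le(1+\eps)r$.
\end{proof}

\subsection{Interpreting Isometric Paths}

A \emph{scale} is a number $2^k$ with $k\in\mathbb Z$. A scale $\delta$ is \emph{active} at a node $t$ if the bag of $t$, or the bag of a neighbor of $t$, contains two vertices $x,y$ with $\delta\le d(x,y)\le\Lambda\delta$. A node has at most three neighbors, so at most $4\kappa^2(1+\log_2\Lambda)$ scales are active at it.

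\begin{definition}
A ruler $\rho$ \emph{has a shortcut} if there are a subtrack $\rho'$ of $\rho$, a ruler $\pi$ with the same nodes and the same end vertices as $\rho'$, and a scale $\delta$ active at all these nodes, such that
\[
\tk_\delta(\pi)+2c<\tk_\delta(\rho')\le\Lambda .
\]
\end{definition}

By Lemma~\ref{lem:tick}, the first inequality implies $|\pi|<|\rho'|$. So a geodesic ruler has no shortcut. We prove an approximate converse. The idea is to compare $\rho$ with a geodesic track. Where the two are close, we cut the comparison at little cost. Between the cuts they are far apart, and this makes the relevant scale active.

\begin{lemma}[Scale lemma]\label{lem:scale}
A ruler from $u$ to $v$ that has no shortcut has length at most $(1+\eps)\,d(u,v)$.
\end{lemma}

\begin{proof}
Let the ruler $\rho$ have nodes $t_0,\dots,t_m$ and vertices $x_0,\dots,x_m$. By Lemma~\ref{lem:shadow}, there is a geodesic track $y_0,\dots,y_m$ from $u$ to $v$ on the same nodes. Let $a_l$ and $b_l$ be the total lengths of the first $l$ steps of $\rho$ and of this track, respectively. Put $g_l=d(x_l,y_l)$, so that $g_0=g_m=0$.

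We select indices greedily, as in Vitali's covering lemma. First select $0$ and $m$. Then examine the other indices $l$ in nondecreasing order of $g_l$, and select $l$ if $|a_l-a_i|\ge Kg_l$ for every index $i$ selected so far.

Let $i<j$ be selected indices with no selected index between them. Put $L=a_j-a_i$ and $B=b_j-b_i$. Of these two indices, the one selected later has a value of $g$ at least as large as the other. Therefore
\begin{equation}\label{eq:ends}
g_i\le L/K\qquad\text{and}\qquad g_j\le L/K .
\end{equation}
Every $l$ with $i<l<j$ was rejected because of a selected index that is at most $i$ or at least $j$. Therefore
\begin{equation}\label{eq:middle}
Kg_l>\min(a_l-a_i,\ a_j-a_l).
\end{equation}
We claim that
\begin{equation}\label{eq:interval}
L\le B+7L/K .
\end{equation}

To prove the claim we may assume $B<L$, so $L>0$. Let $i'$ be the largest index with $a_{i'}\le a_i+L/K$, and let $j'$ be the smallest index with $a_{j'}\ge a_j-L/K$. As $K>2$, we have $i\le i'<j'\le j$. Let $\rho'$ be the subtrack of $\rho$ from $i'$ to $j'$. We first show that
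\begin{equation}\label{eq:core}
|\rho'|\le d(x_{i'},x_{j'})+L/K .
\end{equation}

This is clear if $\rho'$ is a single step. Otherwise, let $\delta$ be the scale with $L/(2K^2)<\delta\le L/K^2$. For every $l$ with $i'<l<j'$, inequality~\eqref{eq:middle} and the choice of $i',j'$ give $g_l>L/K^2\ge\delta$. The triangle inequality gives $g_l\le g_i+L+B\le3L\le\Lambda\delta$. Since $x_l,y_l\in X_{t_l}$, the scale $\delta$ is active at $t_l$ and at its neighbors. Hence it is active at all nodes of $\rho'$.

By Lemma~\ref{lem:tick}, $\tk_\delta(\rho')\le L/\delta+c\le2K^2+c\le\Lambda$. By Lemmas~\ref{lem:shadow} and~\ref{lem:height}, there is a geodesic ruler $\pi$ with the same nodes and end vertices as $\rho'$. As $\rho$ has no shortcut, $\tk_\delta(\rho')\le\tk_\delta(\pi)+2c$. Applying Lemma~\ref{lem:tick} to both rulers, and using $K\ge4c$, we obtain
\[
|\rho'|\le|\pi|+4c\delta\le d(x_{i'},x_{j'})+L/K .
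\]
This proves~\eqref{eq:core}.

Going from $x_{i'}$ to $x_{j'}$ through $x_i,y_i,y_j,x_j$ and using~\eqref{eq:ends}, we get $d(x_{i'},x_{j'})\le B+4L/K$. Also $L\le|\rho'|+2L/K$. Together with~\eqref{eq:core}, these inequalities give~\eqref{eq:interval}.

Summing~\eqref{eq:interval} over all pairs of consecutive selected indices yields $(1-7/K)\,|\rho|\le d(u,v)$. Finally, $K\ge16/\eps$ and $\eps\le1$ give $1-7/K\ge1-\eps/2\ge1/(1+\eps)$.
\end{proof}

Call a path \emph{accepted} if it is locally isometric and one of its shadows can be marked as a ruler with no shortcut. Let $\calP$ be the family of paths with at least one edge all of whose subpaths with at least one edge are accepted.

\begin{lemma}\label{lem:iso}
Every isometric path with at least one edge belongs to $\calP$, and every path in $\calP$ is $(1+\eps)$-isometric.
\end{lemma}

\begin{proof}
An isometric path is locally isometric, and it has a geodesic shadow by Lemma~\ref{lem:shadow}. By Lemma~\ref{lem:height} this shadow can be marked as a ruler, which has no shortcut. So the path is accepted, and the same holds for its subpaths. Conversely, an accepted $u$--$v$ path has the same length as its shadows, by Lemma~\ref{lem:shadow}. By Lemma~\ref{lem:scale}, this length is at most $(1+\eps)\,d(u,v)$.
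\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:near} and~\ref{lem:iso}, the family $\calP$ and the relations $D_r$ form an $\eps$-interpretation. It remains to define them in MSO.

Let $\mathbb A$ be the structure with universe $V(G)\cup E(G)\cup V(T)$. Its binary relations are the incidence relation of $G$, the parent relation of $T$, and, for each slot $s$, the set of pairs $(t,t[s])$. Adding $t$ and its parent to each bag $X_t$, and attaching one small bag for each edge of $G$, shows that $\mathbb A$ has treewidth at most $w+2$.

List the active scales of every node in increasing order, and call the position of a scale in this list its \emph{rank}. The unary relations of $\mathbb A$ record the sort of each element and the following labels.
\begin{enumerate}
\item For each edge of $G$: whether it is an isometric path.
\item For each node: the triples of slots whose vertices $x,y,z$ satisfy $d(x,y)+d(y,z)=d(x,z)$.
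\item For each node with a parent: the pairs of marks that make the step between them tight, and the pairs of ranks that denote the same scale at the two nodes.
\item For each node with a parent and each pair of marks: the number of $\delta$-ticks of the step, truncated at $\Lambda+1$. This is stored for every scale $\delta$ active at the node, under its rank, and for $\delta=r/K$ for every radius $r$ of $\varphi$.
\end{enumerate}
The number of possible labels is bounded in terms of $w$, $\eps$ and the number of radii. Each label is computed from boundedly many heights and distances inside bags. So $\mathbb A$ is built in time $f(|\varphi|,w,\eps)\cdot n$.

\begin{lemma}\label{lem:definable}
The family $\calP$ and each relation $D_r$ are defined in $\mathbb A$ by MSO formulas that can be computed from $w$ and $\eps$ alone, up to the names of the labels.
\end{lemma}

\begin{proof}
A marked track is specified by the two ends of a path of $T$ and a partition of that path into one set per mark. So MSO can quantify over marked tracks, and the slot relations give their vertices. A scale that is active along a path of $T$ is specified by a partition of the path into one set per rank. Label~3 tells whether such a partition describes the same scale throughout.

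Once the marks and ranks are chosen, labels~3 and~4 determine whether each step is tight, and its truncated number of ticks. MSO can compute a sum of nonnegative integers along a path, truncated at a fixed bound, by guessing the truncated partial sums and checking consecutive ones. Thus it can express that a marked track is a ruler, and that $\tk_\delta(\rho)=z$ for any fixed $z\le\Lambda$. The definitions of $D_r$ and of a shortcut involve only totals that are at most $\Lambda$. Hence both are expressible.

Finally, MSO can say that an edge set forms a path, and that given vertices appear on it in a given order. So being a shadow is expressible, and by labels~1 and~2 so is being locally isometric. Acceptance and membership in $\calP$ are obtained from these by quantifying over marked tracks and subpaths.
\end{proof}

Relativize the quantifiers and free variables of $\varphi$ to $V(G)\cup E(G)$, and replace its metric atoms by the formulas of Lemma~\ref{lem:definable}. The result is an ordinary MSO formula over $\mathbb A$, whose size is bounded in terms of $|\varphi|$, $w$ and $\eps$. Proposition~\ref{prop:courcelle} now gives the theorem.

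\thmMain*

\begin{proof}[Proof of Corollary~\ref{cor:bicriteria}]
Replace every negative occurrence of $\near_r$ by $\near_{r/(1+\eps)}$, and apply Theorem~\ref{thm:main}. A positive atom is then interpreted by a relation that contains its meaning in $\varphi$ and is contained in its meaning in $\varphi^\eps$. For a negative atom, both inclusions are reversed. By monotonicity, every solution of $\varphi$ is a solution under the interpretation, and every solution under the interpretation is a solution of $\varphi^\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

Let $\psi(U,F)$ say that $(U,F)$ is a single vertex or a path of $\calP$. By Lemma~\ref{lem:definable} and Proposition~\ref{prop:courcelle}, its solutions are recognized by a tree automaton with $S\le f(w,\eps)$ states.

For each $k\le n$, we run $k$ copies of the automaton in parallel. At a node carrying a vertex of $G$, at least one copy must put that vertex in $U$. The copies are interchangeable, so at each node we store only the reachable multisets of $k$ states.

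To process a node, we enumerate how many copies use each combination of child states and membership bits. There are at most $(n+1)^{4S^2}$ possibilities. We keep those that respect the covering condition and induce reachable multisets at the children. This is correct because the choices in the two subtrees are independent, so their copies can be matched arbitrarily.

A multiset of accepting states is reachable at the root exactly when $k$ solutions of $\psi$ cover $V(G)$. We output a cover for the least such $k$. By Lemma~\ref{lem:iso}, it has the required properties.

\thmCover*

\subsection{A Note about Comparing Distances}

Metric MSO cannot compare two distances with each other, so our results do not cover \textsc{Metric Dimension}. Such comparisons cannot be added to the logic, even with a large error.

\begin{proposition}\label{prop:compare}
Add a predicate $\mathsf{closer}(x,y,z)$ that must hold when $d(x,y)\le d(x,z)$ and must fail when $d(x,y)>2d(x,z)$. There is a fixed sentence whose model checking is NP-hard on trees with edge lengths, however the remaining cases are interpreted.
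\end{proposition}

\begin{proof}
Let $H$ be a graph with edges $e_1,\dots,e_m$ and no isolated vertex. Join a root $x$ to every vertex $v$ of $H$ by an edge of length $1$. For each $e_i$ containing $v$, attach a leaf to $v$ by an edge of length $4^i-1$. In this tree, $x$ is the only vertex that is neither a leaf nor adjacent to one. Two leaves $y,z$ come from the same edge of $H$ exactly when $\mathsf{closer}(x,y,z)$ and $\mathsf{closer}(x,z,y)$ both hold. So adjacency in $H$ is definable, and a fixed sentence expresses that $H$ is $3$-colorable.
\end{proof}

\section{Hardness on Planar Graphs}\label{sec:planar}

In this section all edges have length one. We reduce from the following problem.

\defproblem{\textsc{Grid CSP}}{Integers $k\ge2$ and $n$, and for each edge $uv$ of the $k\times k$ grid a nonempty set of forbidden pairs $N_{uv}\subseteq[n]^2$.}{Is there an assignment $\chi$ of values in $[n]$ to the grid vertices such that $(\chi(u),\chi(v))\notin N_{uv}$ for every edge $uv$?}

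\textsc{Grid Tiling} is a special case: the values are the tiles, and one extra value that is always forbidden keeps the sets $N_{uv}$ nonempty. Hence \textsc{Grid CSP} is W[1]-hard parameterized by $k$, and has no $f(k)\cdot n^{o(k)}$-time algorithm unless the ETH fails~\cite[Theorem~14.28]{CFK15}.

\subsection{Overview of the Reduction}

The reduction of~\cite{CDF25} attaches many edge gadgets to the same four vertices, which destroys planarity. We test the constraints one after another instead.

Each variable becomes a long cyclic ladder, called a \emph{ring}. A solution selects one of $n$ lanes in each rung. The isometry of the paths joining consecutive rungs gives a cyclic chain of inequalities, which forces every second rung to select the same lane. So the value of the variable can be read at as many places as we like. For each forbidden pair, two neighboring rings touch in one vertex, and both need that vertex if they carry the forbidden values.

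\subsection{Reduction}

\subsubsection{Vertex Types}

We first build a graph $H$ in which every vertex is \emph{terminal}, \emph{mandatory}, \emph{optional} or \emph{blocked}. A \emph{linkage} is a family of disjoint isometric paths of $H$ such that:
\begin{itemize}
\item each path joins two distinct terminals, and none of its inner vertices is terminal or blocked;
\item all terminals and all mandatory vertices are covered.
\end{itemize}
Blocked vertices still count when distances are measured.

\subsubsection{Rings for Variables}

A \emph{rung} consists of two \emph{poles} $p,q$ and $n$ internally disjoint $p$--$q$ paths of length $n+3$, called \emph{lanes} and numbered by $[n]$. On lane $x$, let $\alpha_x,\mu_x,\beta_x$ be the vertices at distance $x$, $x+1$ and $x+2$ from $p$. The vertices $\alpha_x$ and $\beta_x$ are terminals, the poles are mandatory, and all other vertices are optional.

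A \emph{test} is a grid edge together with one of its forbidden pairs. Suppose that the grid vertex $u$ is involved in $\ell$ tests; note that $\ell\ge2$. Its ring has rungs $R_1,\dots,R_{2\ell}$, placed clockwise, with indices modulo $2\ell$. Consecutive rungs $R_j,R_{j+1}$ are joined by two paths: an \emph{outer rail} between their poles $p$, and an \emph{inner rail} between their poles $q$. Put $M=2n+11$.
\begin{itemize}
\item One of the two rails is \emph{open}. It has length $2M+4$ and its inner vertices are mandatory.
\item The other is \emph{closed}. It has length $2M$ and its inner vertices are blocked.
\end{itemize}
The inner rail is open for odd $j$, and the outer rail is open for even $j$. Thus every pole lies on one open rail and one closed rail.

\subsubsection{Encoding Forbidden Pairs}

Assign the tests involving $u$ bijectively to the odd rungs of its ring. Tests of the same grid edge are placed consecutively, and the edges follow their clockwise order around $u$. The rings of adjacent grid vertices list their common tests in opposite orders.

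Consider the test of a pair $(a,b)\in N_{uv}$, and let $R_j$ be its rung in the ring of $u$. Let $z$ be the midpoint of the closed outer rail between $R_j$ and $R_{j+1}$. We modify the ring as follows.
\begin{itemize}
\item The vertex $z$ becomes optional, and the vertex $\mu_a$ of $R_j$ becomes blocked. We call lane $a$ of $R_j$ \emph{tested}.
\item We join each of $\alpha_a$ and $\beta_a$ to $z$ by a new path of length $2M$, called a \emph{finger}. All $2M-1$ inner vertices of a finger are terminals.
\end{itemize}
We do the same in the ring of $v$ with lane $b$, and identify the two vertices $z$. This completes $H$. It has minimum degree at least two and an even number of terminals.

\subsubsection{Solution Size}

We obtain $G$ from $H$ by attaching one leaf to each terminal and two leaves to each blocked vertex. At each optional vertex $v$, we attach a cycle $v\,c_1c_2c_3c_4$ with four new vertices, and one leaf to each $c_i$. The reduction returns $(G,k')$, where $k'$ is half the number of leaves of $G$. It runs in time polynomial in $n$ and $k$.

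\subsection{Properties of Linkages}

\begin{lemma}\label{lem:linkage}
The pair $(G,k')$ is a \textsc{Yes}-instance of \IPP if and only if $H$ has a linkage.
\end{lemma}

\begin{proof}
Each attached piece meets $H$ in a single vertex, so distances within $H$ are unchanged.

Given a linkage, extend each path by the leaves at its ends. Cover each blocked vertex and its two leaves by one path. In the cycle at an optional vertex $v$, use $c_1c_2$ and $c_3c_4$ if the linkage covers $v$, and otherwise use $c_1vc_4$ and $c_2c_3$; extend these paths by their leaves. All the paths are isometric and join two leaves, so there are $k'$ of them.

Conversely, in a partition into at most $k'$ paths, every path joins two distinct leaves. In particular, each leaf lies on the same path as its neighbor. So a blocked vertex forms a path with its two leaves, and a terminal is adjacent to an end of its path.

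Consider the piece attached at an optional vertex $v$. It has four leaves, so an even number of paths have exactly one end in it. All such paths contain $v$, so there are none. A path with both ends in the piece uses no vertex of $H$ other than $v$, and a path with no end in it uses none of its new vertices. Hence the paths ending at leaves of terminals, with these leaves removed, lie in $H$ and cover all mandatory vertices. They form a linkage.
\end{proof}

For $x,y\in[n]$, let $Q_j(x,y)$ be the path that starts in lane $x$ of $R_j$, follows the open rail to $R_{j+1}$, and ends in lane $y$. It runs from $\beta_x$ to $\beta_y$ if $j$ is odd, and from $\alpha_x$ to $\alpha_y$ if $j$ is even.

\begin{lemma}\label{lem:rail}
For odd $j$, the path $Q_j(x,y)$ is isometric if and only if $x+y\ge n+1$. For even $j$, it is isometric if and only if $x+y\le n+1$.
\end{lemma}

\begin{proof}
Split every rail at its midpoint. Each half-rail has length at least $M$, and each finger has length $2M$. Each of these pieces joins a rung to a midpoint. A path from $R_j$ to $R_{j+1}$ therefore traverses an even number of them. Unless it traverses exactly two half-rails and no finger, its length is at least $3M$. In the remaining case, the two half-rails form one of the rails between $R_j$ and $R_{j+1}$.

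Since $|Q_j(x,y)|\le2M+4+2(n+3)<3M$, only these two rails matter. Inside a rung, every lane is a shortest $p$--$q$ path. So $Q_j(x,y)$ is a shortest route through the open rail, and we compare it with a shortest route through the closed one. For odd $j$, the two lengths are
\[
(n+1-x)+(2M+4)+(n+1-y)\qquad\text{and}\qquad(x+2)+2M+(y+2).
\]
For even $j$, they are
\[
x+(2M+4)+y\qquad\text{and}\qquad(n+3-x)+2M+(n+3-y).
\]
In each case, the first is at most the second exactly under the stated condition.
\end{proof}

\begin{lemma}\label{lem:select}
In every linkage and every ring, there are $x_1,\dots,x_{2\ell}\in[n]$ such that the linkage contains $Q_j(x_j,x_{j+1})$ for all $j$. Moreover, $x_j$ is the same for all odd $j$.
\end{lemma}

\begin{proof}
The inner vertices of an open rail are mandatory and have degree two in $H$. So one path of the linkage contains the whole rail, and continues beyond both poles. It cannot enter a closed rail. It therefore enters a lane at each pole, and stops at the first terminal. In every rung, exactly one vertex $\alpha_x$ and exactly one vertex $\beta_y$ are ends of such paths; call them \emph{taken}.

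Both poles are used by these paths. So if a terminal of an untested lane is not taken, it must be joined to the other terminal of its lane. Hence in an untested lane, either both terminals are taken or neither is. A rung has at most one tested lane, so $x=y$. This defines $x_j$.

By Lemma~\ref{lem:rail}, $x_j+x_{j+1}\ge n+1$ for odd $j$, and $x_j+x_{j+1}\le n+1$ for even $j$. Summing the left-hand sides over odd $j$, or over even $j$, gives the same total $x_1+\dots+x_{2\ell}$. So all these inequalities are equalities, and $x_{j+2}=x_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

We prove the two directions of the reduction, and then bound the pathwidth.

\begin{lemma}\label{lem:backward}
If $H$ has a linkage, then the \textsc{Grid CSP} instance has a solution.
\end{lemma}

\begin{proof}
Let $\chi(u)$ be the common value of $x_j$ for odd $j$ in the ring of $u$. Suppose that $(\chi(u),\chi(v))\in N_{uv}$, and let $z$ be the vertex of the corresponding test. In both rings, the terminals of the tested lane are taken. On each of the four fingers at $z$, the inner vertices must then be paired consecutively, starting from the lane. Their number is odd, so the last one is an end of a path through $z$. This gives four ends for the single path containing $z$, a contradiction.
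\end{proof}

\begin{lemma}\label{lem:forward}
If the \textsc{Grid CSP} instance has a solution $\chi$, then $H$ has a linkage.
\end{lemma}

\begin{proof}
In the ring of $u$, put $x_j=\chi(u)$ for odd $j$ and $x_j=n+1-\chi(u)$ for even $j$. Take the paths $Q_j(x_j,x_{j+1})$. They are disjoint, they cover all mandatory vertices, and they are isometric by Lemma~\ref{lem:rail}. It remains to cover the other terminals.
\begin{itemize}
\item In an untested lane $x\ne x_j$ of $R_j$, take the path $\alpha_x\mu_x\beta_x$.
\item If the tested lane of $R_j$ is not lane $x_j$, then each of its fingers has $2M$ uncovered terminals, counting the one on the lane. Pair them by edges.
\item If the tested lane is lane $x_j$, pair the first $2M-2$ inner vertices of each of its two fingers by edges. Join the two remaining vertices through $z$.
\end{itemize}
These paths are edges, or have length two and nonadjacent ends, so they are isometric. Since $\chi$ avoids all forbidden pairs, no vertex $z$ is used twice.
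\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$ is planar and has pathwidth $O(k)$.
\end{lemma}

\begin{proof}
Draw each ring as an annulus around its grid vertex, with the outer rails outside. In an odd rung $R_j$, draw the tested lane closest to $R_{j+1}$. This lane and the vertex $z$ then lie on a common face, in which both fingers can be drawn. By the order of the tests, the identifications between neighboring rings can be made along the grid edges without crossings. The pieces attached to $H$ preserve planarity.

The \emph{block} of a test consists, in each of its two rings, of the rungs $R_j,R_{j+1}$, the rails from $R_j$ up to $R_{j+2}$, and the two fingers. Remove from a block its twelve poles, the vertex $z$, and the four terminals of its tested lanes. What remains is a disjoint union of paths. So blocks have bounded pathwidth. The blocks of one grid edge are glued in a chain along poles, so their union also has bounded pathwidth.

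For a grid vertex $u$, let $Y_u$ consist of the poles in its ring at which the chain of one grid edge meets the chain of the next. Then $|Y_u|\le8$, and the chain of an edge $uv$ meets the rest of $H$ only in $Y_u\cup Y_v$. Take a path-decomposition of the grid of width $k$, and replace each $u$ by $Y_u$. For each edge $uv$, choose a bag containing $Y_u\cup Y_v$. Insert after it a decomposition of the chain of $uv$, with the chosen bag added to all its bags. This gives a path-decomposition of $H$ of width $8k+O(1)$. The attached pieces increase the width by a constant.
\end{proof}

By Lemmas~\ref{lem:linkage} and~\ref{lem:backward}--\ref{lem:width}, we have a polynomial-time reduction from \textsc{Grid CSP} to \IPP on planar graphs of pathwidth $O(k)$. Both lower bounds for \textsc{Grid CSP} carry over.

\thmPlanar*

\section{Conclusion}\label{sec:conclusion}

We showed that on graphs of bounded treewidth, shortest paths and distance bounds become definable in MSO, over a labeled decomposition, once a stretch of $1+\eps$ is allowed. This gives linear-time algorithms for the relaxed versions of a whole class of problems whose exact versions are W[1]-hard or NP-hard. For \IPP, exact solutions remain hard to find on planar graphs.

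As in Courcelle's theorem, our function $f$ is non-elementary in the size of the formula. It would be useful to find the best dependence on $\tw$ and $\eps$ for individual problems such as \textsc{Geodetic Set}. We also ask whether Theorem~\ref{thm:main} extends to directed graphs, where the proof of Lemma~\ref{lem:scale} fails because it uses the symmetry of distances. A last question is whether it extends to graphs of bounded clique-width when only sets of vertices are quantified.

\end{document}
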